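\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\alg}{{\mathcal A}}
\newcommand{\FS}{{\mathcal B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dz}[1]{\left|#1\right|_{\TT}}

\numberwithin{equation}{section}

\begin{document}

\title[Invariant states of quantum cat maps]
{On the invariant states of the quantum cat map}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cat map can be quantized at any real value $\theta$ of Planck's
constant. Narnhofer and Thirring showed that for almost every $\theta$
the quantized map has only one invariant state. We determine the
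exceptional values: they are exactly the elements of the quadratic
field generated by an eigenvalue of the map. For all other $\theta$,
every initial state equidistributes at almost all times. We obtain
this from a necessary and sufficient condition which applies to the
quantizations of all ergodic toral automorphisms, in any dimension.
In particular, we exhibit an Anosov map of the four-dimensional torus
whose quantization is uniquely ergodic at every irrational value of
Planck's constant.
\end{abstract}

\maketitle

\section{Introduction}

A chaotic map has a great many invariant measures, and a basic
question of quantum chaos is how many of them survive quantization.
For linear symplectic maps of the torus (``cat maps'') the question
has mostly been studied when Planck's constant is $1/N$ and
$N\to\infty$ \cite{HB}. Under suitable hypotheses on the map, all
eigenfunctions then equidistribute along a set of $N$ of density one
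\cite{KR, Bourgain, KORS}, but this can fail along sparse sequences
\cite{FND}.

The same maps can be quantized at an arbitrary real value $\theta$ of
Planck's constant, as automorphisms of a noncommutative torus
\cite{BNS}, and there the question makes sense without passing to a
limit. Narnhofer and Thirring \cite{NT} found that for a hyperbolic
map of the two-torus and {\em almost every} $\theta$, the analogue of
Lebesgue measure is the only invariant state. Their theorem does not
decide a given value such as $\theta=\pi$. It is also known that for
certain quadratic irrationals $\theta$ the system is asymptotically
abelian and behaves much like the classical one (see
\cite{Neshveyev, NS}), and that for every irrational $\theta$ only one
state is invariant under the whole group $Sp(2g,\Z)$ \cite{BMP}. For a
single map, as far as we know, the set of exceptional $\theta$ has not
been determined, nor shown to be countable. In this paper we
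determine it.

The setting is as follows (see Section~\ref{background} for more
detail). Write $e(x)=e^{2\pi i x}$, let $\TT=\R/\Z$, and let $\dz{x}$
be the distance from $x$ to the nearest integer. Given an
antisymmetric real bilinear form $\Theta$ on $\Z^d$, the
noncommutative torus $\alg_\Theta$ is the universal $C^*$-algebra
generated by unitaries $T(n)$, indexed by row vectors $n\in\Z^d$,
subject to
\begin{equation}\label{weyl}
T(m)T(n)=e\big(\tfrac12\Theta(m,n)\big)\,T(m+n).
\end{equation}
The role of Lebesgue measure is played by the state $\tau$ with
$\tau(T(n))=0$ for $n\neq0$. If $A\in GL(d,\Z)$ satisfies
$\Theta(mA,nA)\equiv\Theta(m,n) \bmod 1$, a {\em quantization} of $A$
is an automorphism $\alpha$ of $\alg_\Theta$ which sends each $T(n)$
to a scalar multiple of $T(nA)$. It preserves $\tau$, and is {\em
uniquely ergodic} if it preserves no other state.

The case of most interest is $A\in Sp(2g,\Z)$ and
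$\Theta=\theta\omega$, where $\omega$ is the standard symplectic form,
with $\alpha(T(n))=T(nA)$. We call $\theta$ {\em exceptional} for $A$
if this $\alpha$ is not uniquely ergodic.

\begin{thm}\label{thm:two}
Let $A\in SL(2,\Z)$ be hyperbolic, with eigenvalue $\lambda$. Then
$\theta$ is exceptional if and only if $\theta\in\Q(\lambda)$. For all
other $\theta$ we have
\begin{equation}\label{mixing}
\lim_{L\to\infty}\ \sup_{\varphi}\ \frac1L\sum_{0\leq t<L}
\big|\varphi(\alpha^t F)-\tau(F)\big|=0
\qquad\text{for all } F\in\alg_\Theta,
\end{equation}
the supremum being over all states $\varphi$.
\end{thm}

Property \eqref{mixing} is a uniform form of strict weak mixing
\cite{Mukhamedov}. It is a purely quantum effect, since in a classical
system a point mass remains a point mass. In higher dimensions there
may be no irrational exceptions at all.

\begin{thm}\label{thm:higher}
Let $A\in Sp(2g,\Z)$ have no root of unity as an eigenvalue.
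\begin{enumerate}
\item[(a)] Suppose that no power $A^k$, $k\geq1$, leaves invariant a
nonzero rational isotropic subspace. Then every exceptional $\theta$
lies in $\Q(\beta)$ for some eigenvalue $\beta$ of $A$.
\item[(b)] Suppose that $A$ is hyperbolic and that all $A^k$,
$k\geq1$, have irreducible characteristic polynomial. Let $E$ be the
field generated by the coefficients of
$p^+(X)=\prod_{|\beta|>1}(X-\beta)$, a product over eigenvalues of
$A$. Then the set of exceptional $\theta$ is $E$ if $[E:\Q]=2$, and is
$\Q$ otherwise.
\end{enumerate}
\end{thm}

A matrix in $Sp(4,\Z)$ with exceptional set $\Q$ is given in
Section~\ref{sec:example}. Both theorems come from a general
criterion. We say that $(A,\Theta)$ is {\em resonant} if there are
$0\neq n\in\Z^d$ and $k\geq1$ such that
\begin{equation}\label{resonance}
\dz{\Theta(n,nA^{kt})-y(t)}\to0 \qquad\text{as } |t|\to\infty
\end{equation}
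for some real-valued sequence $y(t)=\sum c_\beta\beta^{kt}$, the sum
being over the eigenvalues of $A$ of modulus one. For hyperbolic $A$
this means $y=0$.

\begin{thm}\label{thm:criterion}
Let $A\in GL(d,\Z)$ preserve $\Theta$ modulo $1$ and have no root of
unity as an eigenvalue. For any quantization $\alpha$ of $A$, the
following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha$ is uniquely ergodic;
\item[(ii)] $\alpha$ satisfies \eqref{mixing};
\item[(iii)] $(A,\Theta)$ is not resonant.
\end{enumerate}
\end{thm}

Our last result concerns eigenfunctions. For a reduced fraction $M/N$
the relations \eqref{weyl} with $\Theta=(M/N)\omega$ are realized on
$L^2((\Z/N\Z)^g)$. Let $U$ be any unitary operator on this space such
that $U^{-1}T(n)U$ is always a scalar multiple of $T(nA)$, and put
$\Op(f)=\sum_n\widehat f(n)T(n)$.

\begin{thm}\label{thm:eigen}
Let $A\in Sp(2g,\Z)$ have no root of unity as an eigenvalue, and let
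$\theta$ be non-exceptional. Then for all $f\in C^\infty(\TT^{2g})$,
$$
\max_{\psi,\psi'}\Big|\langle\Op(f)\psi,\psi'\rangle
-\langle\psi,\psi'\rangle\int_{\TT^{2g}}f\,\Big|\to0
\qquad\text{as } M/N\to\theta,
$$
where $\psi,\psi'$ run over all normalized eigenfunctions of $U$.
\end{thm}

Nothing is assumed here about the order of $A$ modulo $N$. In
particular $N$ may run through the short period sequence for which,
when $M=1$, there are scarred eigenfunctions \cite{FND}.

The idea of playing noncommutativity against invariance is that of
\cite{NT}, see also \cite{BBN}. Since we know nothing about the
distribution of the commutators for a given $\theta$, we use it in a
different way. An invariant state other than $\tau$ exhibits a
sequence of commutators as a quotient of two Fourier--Stieltjes
transforms, and we classify the linear recurrences modulo one which
admit such a description. The main tool is Helson's translation
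argument \cite{Helson}.

\section{Background}\label{background}

\subsection{The noncommutative torus}
The algebra $\alg_\Theta$ can also be described as the universal
$C^*$-algebra on unitaries $V_1,\dots,V_d$ with
$V_iV_j=e(\Theta_{ij})V_jV_i$. For $\xi\in\TT^d$ it has an
automorphism $\gamma_\xi$ with $\gamma_\xi(T(n))=e(n\cdot\xi)T(n)$.
We have $\int\gamma_\xi(F)\,d\xi=\tau(F)1$, so $\tau$ is faithful.

Take $\Theta=\theta\omega$, where
$\omega(m,n)=m_1\cdot n_2-m_2\cdot n_1$ for $m,n\in\Z^g\times\Z^g$.
Then \eqref{weyl} is realized on $L^2(\R^g)$ by
$$
(T(n)\psi)(s)=e\big(\tfrac12\theta\,n_1\cdot n_2+n_2\cdot s\big)\,
\psi(s+\theta n_1),
$$
and for $\theta\neq 0$ the automorphism $\alpha$ is conjugation by a
metaplectic operator. Thus \eqref{mixing} applies to the evolution of
every wave function on $\R^g$. For $\theta=M/N$ the realization on
$L^2((\Z/N\Z)^g)$ is
$$
(T(n)\psi)(s)=e\big(\tfrac12\theta\,n_1\cdot n_2
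+\theta\,n_2\cdot s\big)\,\psi(s+n_1);
$$
for these operators and the propagators $U$ see \cite[\S2]{KORS}.

In general, for $n\in\Z^d$ we put
$$
x_n(t)=\Theta(n,nA^t) \bmod 1,\qquad t\in\Z .
$$
This is an odd function of $t$, it satisfies $x_{qn}=q^2x_n$, and
\begin{equation}\label{commutation}
T(nA^s)\,T(nA^t)=e(x_n(t-s))\,T(nA^t)\,T(nA^s).
\end{equation}

\subsection{Linear recurrences}\label{sec:rec}
Let $p\in\Z[X]$ be monic of positive degree with $p(0)=\pm1$, and let
$S$ be the shift $(Sx)(t)=x(t+1)$. A {\em solution} is a sequence $x$
on $\Z$, with values in $\R$ or in $\TT$, such that $p(S)x=0$. For
instance $t\mapsto x_n(kt)$ is a solution when $p$ is the
characteristic polynomial of $A^k$.

A real solution can be written uniquely as
$\sum_\beta P_\beta(t)\beta^t$, where $\beta$ runs over the roots of
$p$ and the $P_\beta$ are polynomials. Each term can be isolated by
applying a polynomial in $S$. Hence if the solution is bounded, or
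tends to zero, on a half-line, then so does each term. In particular
the solutions bounded on $\Z$ are the trigonometric polynomials
$\sum_{|\beta|=1}c_\beta\beta^t$.

Let $\eta_0=1/(2\|p\|_1)$, where $\|p\|_1$ is the sum of the absolute
values of the coefficients of $p$.

\begin{lem}\label{lem:lift}
Let $z$ be a $\TT$-valued solution with $\dz{z(t)}\leq\eta_0$ on $I$,
where $I$ is a half-line or all of $\Z$. Then there is a real solution
$w$ with $w\equiv z \bmod 1$ on $\Z$ and $|w(t)|=\dz{z(t)}$ on $I$.
\end{lem}

\begin{proof}
For $t\in I$ let $w(t)\in[-\eta_0,\eta_0]$ represent $z(t)$. Wherever
$p(S)w$ is defined it is an integer of size at most $1/2$, hence zero.
Extend $w$ to $\Z$ by the recurrence. The congruence persists because
the extreme coefficients of $p$ are $\pm1$.
\end{proof}

We call $p$ {\em nondegenerate} if no root, and no quotient of two
distinct roots, is a root of unity. In that case the
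Skolem--Mahler--Lech theorem \cite{Lech} says that {\em a real
solution with infinitely many zeros in $\Z$ vanishes identically}.

\subsection{Fourier--Stieltjes transforms}
For a complex Borel measure $\mu$ on $\TT$ put
$\widehat\mu(t)=\int e(-t\xi)\,d\mu(\xi)$, and let $\FS$ be the
algebra of all such sequences. Splitting $\mu$ into its discrete and
continuous parts writes each $b\in\FS$ as $b^d+b^c$. We use the
following classical facts, for which see \cite{Katznelson}.
\begin{itemize}
\item The continuous measures form an ideal, so $(ab)^d=a^db^d$. If
$y$ is a trigonometric polynomial then $e(y)$ is the transform of a
discrete measure, as one sees from the exponential series.
\item The sequence $b^d$ is almost periodic. For $a,b\in\FS$ and
$\varepsilon>0$, the set of $h$ such that $S^ha^d-a^d$ and
$S^hb^d-b^d$ are bounded by $\varepsilon$ has bounded gaps. We call
such $h$ {\em $\varepsilon$-periods}. If $b^d\neq0$, then $|b^d|$
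exceeds half of its supremum on a set with bounded gaps.
\item (Wiener) The sequence $|b^c|$ has mean value zero on each
half-line.
\item (F. and M. Riesz) If $\widehat\mu(t)=0$ for $t<0$, then $\mu$ is
absolutely continuous. On subtracting a continuous density, the same
follows if $\sum_{t<0}|\widehat\mu(t)|<\infty$.
\end{itemize}
We also need Helson's translation lemma \cite{Helson}, in a form which
keeps track of atoms.

\begin{lem}\label{lem:helson}
Suppose that $t_j\to\infty$ and that $S^{t_j}\widehat\mu$ converges
pointwise. Then the limit is the transform of a singular measure
$\mu_\infty$, and $|\mu_\infty(\{\xi\})|=|\mu(\{\xi\})|$ for all
$\xi\in\TT$.
\end{lem}

\begin{proof}
By the Riemann--Lebesgue lemma we may replace $\mu$ by its singular
part. Along a subsequence, $e(-t_j\xi)$ has a weak-$*$ limit $G$ in
$L^\infty(|\mu|)$, and then $\mu_\infty=G\mu$. At an atom the
convergence is pointwise, so $|G|=1$ there.
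\end{proof}

\section{Ergodic averaging}

As in the study of eigenfunctions in \cite{KR}, we work with time
averages of the basic observables. The next lemma records what a large
average implies about the commutators. The point is to compute a
second moment in both possible orders.

\begin{lem}\label{lem:average}
Let $\delta>0$ and $L_j\to\infty$. For each $j$ let
$x^{(j)}:\Z\to\TT$, and let $W_t=W_t^{(j)}$, $t\in\Z$, be unitaries in
a unital $C^*$-algebra such that
$$
W_sW_t=e(x^{(j)}(t-s))\,W_tW_s,\qquad
\Big\|\frac1{L_j}\sum_{0\leq t<L_j}W_t\Big\|\geq\delta .
$$
If $x^{(j)}\to x$ pointwise, then there are probability measures
$\mu,\nu$ on $\TT$ with
\begin{equation}\label{quotient}
\widehat\mu(t)=e(x(t))\,\widehat\nu(t)\quad(t\in\Z),\qquad
\nu(\{0\})>0 .
\end{equation}
\end{lem}

\begin{proof}
Write $L=L_j$ and $P(\xi)=\sum_{0\leq t<L}e(t\xi)W_t$. One of the real
and imaginary parts of $P(0)$ has norm at least $\delta L/2$, so there
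is a state $\varphi$ with $|\varphi(P(0))|\geq\delta L/2$. Define
probability measures
$$
d\mu_j=\frac1L\varphi\big(P(\xi)P(\xi)^*\big)\,d\xi,\qquad
d\nu_j=\frac1L\varphi\big(P(\xi)^*P(\xi)\big)\,d\xi .
$$
Their transforms are
$$
\widehat\mu_j(t)=\frac1L\sum_s\varphi(W_{s+t}W_s^*),\qquad
\widehat\nu_j(t)=\frac1L\sum_s\varphi(W_s^*W_{s+t}),
$$
the sums being over $s$ with $s,s+t\in[0,L)$. Since
$W_{s+t}W_s^*=e(x^{(j)}(t))W_s^*W_{s+t}$, we get
$\widehat\mu_j=e(x^{(j)})\widehat\nu_j$. Weak-$*$ limits $\mu,\nu$
along a subsequence then satisfy the identity in \eqref{quotient}.

To find the atom, fix $H\geq 1$ and put
$D_s=H^{-1}\sum_{0\leq h<H}W_{s+h}$. By the Cauchy--Schwarz
inequality,
\begin{align*}
\frac1{H^2}\sum_{0\leq h,h'<H}\widehat\nu_j(h'-h)
&=\frac1L\sum_{0\leq s<L}\varphi(D_s^*D_s)+O(H/L)\\
&\geq\Big|\frac1L\sum_{0\leq s<L}\varphi(D_s)\Big|^2+O(H/L)
\geq\frac{\delta^2}4+O(H/L).
\end{align*}
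Hence $\int|H^{-1}\sum_{0\leq h<H}e(h\xi)|^2\,d\nu\geq\delta^2/4$, and
letting $H\to\infty$ gives $\nu(\{0\})\geq\delta^2/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}

\subsection{Reduction}
It is clear that (ii) implies (i). That (i) implies (iii) is shown in
Section~\ref{sec:construct}. The remaining implication rests on the
following statement, in which no operators appear.

\begin{prop}\label{prop:main}
Let $p$ be nondegenerate and let $x$ be a $\TT$-valued solution.
Suppose that $a=e(x)b$, where $a,b\in\FS$ and $b^d\neq0$. Then there
are an integer $q\geq1$ and a bounded real solution $y$ such that
$$
\dz{qx(t)-y(t)}\to0\qquad\text{as } |t|\to\infty .
$$
\end{prop}

\begin{cor}\label{cor:resonant}
Let $A$ be as in Theorem~\ref{thm:criterion}. If \eqref{quotient}
holds with $x=x_n$ for some $n\neq0$ and some probability measures
$\mu,\nu$, then $(A,\Theta)$ is resonant.
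\end{cor}

\begin{proof}
Choose $k$ divisible by the order of every root of unity which is a
quotient of eigenvalues of $A$. The characteristic polynomial $p$ of
$A^k$ is then nondegenerate. The sequences $a(t)=\widehat\mu(kt)$ and
$b(t)=\widehat\nu(kt)$ are the transforms of the images of $\mu,\nu$
under $\xi\mapsto k\xi$, and $b^d\neq0$ because $\nu$ is positive and
has an atom. Apply Proposition~\ref{prop:main} to $t\mapsto x_n(kt)$.
As $x_{qn}=q^2x_n$, we obtain \eqref{resonance} with $qn$ and $qy$ in
place of $n$ and $y$.
\end{proof}

Suppose now that (ii) fails. By linearity and density it fails for
some $F=T(n)$, $n\neq0$. Thus there are $\delta>0$, $L_j\to\infty$ and
states $\varphi_j$ with
$\sum_{0\leq t<L_j}|\varphi_j(T(nA^t))|\geq\delta L_j$. Let
$W_t^{(j)}$ be a unimodular multiple of $T(nA^t)$ on which $\varphi_j$
is nonnegative. By \eqref{commutation}, Lemma~\ref{lem:average}
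applies with $x^{(j)}=x_n$, and by Corollary~\ref{cor:resonant} (iii)
fails.

We prove Proposition~\ref{prop:main} in three steps:
\begin{enumerate}
\item A solution which is small on a set with bounded gaps has a
multiple which is small everywhere.
\item There are $q,y$ such that $qx-y$ tends to zero along a set of
density one.
\item A departure from zero after a long stay near it would produce a
singular measure contradicting the theorem of F. and M. Riesz.
\end{enumerate}

\subsection{Sets with bounded gaps}

\begin{lem}\label{lem:gaps}
Let $p$ be nondegenerate and let $\Lambda\subset\Z$ meet every
interval of $D$ consecutive integers. There are positive integers
$q_0,\ell,C$ such that for all $\TT$-valued solutions $z$ and all
$t\in\Z$,
$$
\dz{q_0z(t)}\leq C\max\{\dz{z(s)}: s\in\Lambda,\ t\leq s\leq t+\ell\}.
$$
\end{lem}

\begin{proof}
Say that a set $J$ of nonnegative integers {\em spans} if the
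monomials $X^s$, $s\in J$, span $\Q[X]/(p)$. Linear functionals on
this space correspond to rational solutions, so by the
Skolem--Mahler--Lech theorem every infinite set spans, and hence so
does a finite part of it. The sets of nonnegative integers which meet
every interval of $D$ nonnegative integers are infinite, and form a
compact family in the product topology. Hence there is $\ell$ such
that the intersection of each of them with $[0,\ell]$ spans.

There are finitely many spanning sets $J\subset[0,\ell]$. Clearing
denominators, we find one integer $q_0\geq1$, and integers $c_{J,s}$,
such that $q_0-\sum_{s\in J}c_{J,s}X^s$ is divisible by $p$ for each
of them. The quotient lies in $\Z[X]$ since $p$ is monic. Therefore
$$
q_0z(t)=\sum_{s\in J}c_{J,s}\,z(t+s).
$$
Now take $J=(\Lambda-t)\cap[0,\ell]$.
\end{proof}

\subsection{The almost periodic part}

\begin{lem}\label{lem:density}
Under the hypotheses of Proposition~\ref{prop:main}, there are
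$q\geq1$ and a bounded real solution $y$ such that $z=qx-y \bmod 1$
has the following properties:
\begin{enumerate}
\item[(a)] $\dz{z}$ has mean value zero on each half-line;
\item[(b)] $a_1=e(z)b_1$ for some $a_1,b_1\in\FS$ with
$a_1^d=b_1^d\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The $1/j$-periods of $a^d,b^d$ have bounded gaps. By Wiener's theorem,
the $t>0$ such that $|a^c|+|b^c|\leq1/j$ on $[t-j,t+j]$ have density
one. Choose $t_j$ in both sets. Then $S^{t_j}a\to a^d$ and
$S^{t_j}b\to b^d$ pointwise. Along a subsequence $S^{t_j}x$ converges
to a solution $x'$, and
\begin{equation}\label{model}
a^d=e(x')\,b^d .
\end{equation}
Let $c=\frac12\sup|b^d|$ and $\Lambda=\{t:|b^d(t)|\geq c\}$. This set
has bounded gaps. Let $q_0,\ell,C$ be given by Lemma~\ref{lem:gaps}.

If $h\geq1$ is an $\varepsilon$-period, then \eqref{model} gives
$$
\big|e(x'(t+h))-e(x'(t))\big|\,|b^d(t)|\leq2\varepsilon ,
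$$
so that $\dz{(S^h-1)x'}\leq\varepsilon/c$ on $\Lambda$. Fix such an
$h$ with $\varepsilon=c\eta_0/C$. By Lemmas~\ref{lem:gaps}
and~\ref{lem:lift}, $q_0(S^h-1)x'$ is the reduction of a bounded real
solution. No root of $p$ is a root of unity, so $S^h-1$ is invertible
on the space of bounded real solutions, and we may write this solution
as $(S^h-1)y_0$ with $y_0$ in that space. Then $q_0x'-y_0 \bmod 1$ is
annihilated by both $p(S)$ and $S^h-1$. It is therefore annihilated by
the absolute value $r$ of the resultant of $p$ and $X^h-1$, which is a
positive integer. With $q=rq_0$ and $y=ry_0$ we have
$$
qx'\equiv y \bmod 1,\qquad z=q(x-x').
$$

Comparing $a=e(x)b$ with \eqref{model}, we find
$$
\big(e(x)-e(x')\big)\,b^d=a^c-e(x)\,b^c .
$$
Thus $\dz{x-x'}\leq(|a^c|+|b^c|)/c$ on $\Lambda$, and
Lemma~\ref{lem:gaps} yields
$$
\dz{z(t)}\leq\frac{rC}{c}\sum_{s=t}^{t+\ell}
\big(|a^c(s)|+|b^c(s)|\big).
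$$
Now (a) follows from Wiener's theorem. For (b) take $a_1=a^q$ and
$b_1=e(y)b^q$. Then $a_1=e(z)b_1$, and by \eqref{model},
$$
b_1^d=e(qx')(b^d)^q=(a^d)^q=a_1^d ,
$$
which is nonzero on $\Lambda$.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop:main}}
We show that the solution $z$ of Lemma~\ref{lem:density} tends to zero
as $t\to+\infty$. The case $t\to-\infty$ follows on reversing time,
which preserves (a) and (b) and replaces $p$ by its reciprocal
polynomial, up to sign.

Suppose that for some $0<\eta\leq\eta_0$ we have $\dz{z(t)}>\eta$ for
arbitrarily large $t$. By (a), there are arbitrarily long intervals of
positive integers on which $\dz z\leq\eta$. Following each of them to
the first time that this inequality fails, we get $t_j\to\infty$ with
$$
\dz{z(t_j)}>\eta,\qquad \dz{z(t)}\leq\eta\quad(t_j-j\leq t<t_j).
$$
Pass to a subsequence along which $S^{t_j}z$, $S^{t_j}a_1$ and
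$S^{t_j}b_1$ converge pointwise, to $z_\infty$, $a_\infty$ and
$b_\infty$. By Lemma~\ref{lem:helson}, applied to $a_1$, $b_1$ and
$a_1-b_1$, the sequences $a_\infty,b_\infty$ are transforms of
singular measures, and
\begin{equation}\label{atoms}
a_\infty^d=b_\infty^d\neq0 .
\end{equation}
By Lemma~\ref{lem:lift}, $z_\infty$ is the reduction of a real
solution $w$ with $|w(t)|\leq\eta$ for $t<0$. We have
$a_\infty=e(w)b_\infty$, and $w\neq0$ since
$\dz{z_\infty(0)}\geq\eta$. Being bounded on the negative integers,
$w$ is a sum $w_0+w_1$ of real solutions, where $w_0$ is a
trigonometric polynomial and $w_1(t)$ decays exponentially as
$t\to-\infty$.

Consider the identity
\begin{equation}\label{riesz}
a_\infty-e(w_0)\,b_\infty=\big(e(w_1)-1\big)\,e(w_0)\,b_\infty .
\end{equation}
The convolution of a discrete measure with a singular one is singular,
so the left side is the transform of a singular measure. The right
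side is summable over $t<0$. By the theorem of F. and M. Riesz, both
sides vanish. The same theorem shows that $b_\infty$, the transform of
a nonzero singular measure, is nonzero at infinitely many negative
$t$. At these $t$ the number $w_1(t)$ is an integer, and so is zero
with finitely many exceptions. By the Skolem--Mahler--Lech theorem,
$w_1=0$.

Thus $w=w_0$. Taking discrete parts in $a_\infty=e(w_0)b_\infty$ and
using \eqref{atoms} gives $(e(w)-1)b_\infty^d=0$. The almost periodic
sequence $b_\infty^d$ is nonzero at infinitely many negative $t$, and
there $w(t)$ is an integer of size at most $\eta<1$. The
Skolem--Mahler--Lech theorem now gives $w=0$, a contradiction. \qed

\subsection{Construction of invariant states}\label{sec:construct}
It remains to show that (i) implies (iii). Assume \eqref{resonance}
and put $m=2n$. We first make an average of the $T(mA^{kt})$ large by
choosing phases, and then remove the phases.

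\begin{lem}\label{lem:fock}
There is $\delta>0$ such that for every $L\geq1$ there are complex
numbers $\zeta_t$ of modulus one with
$$
\Big\|\sum_{0\leq t<L}\zeta_t\,T(mA^{kt})\Big\|\geq\delta L .
$$
\end{lem}

\begin{proof}
The sequence $x_n(kt)-y(t) \bmod 1$ is a solution for the
characteristic polynomial of $A^k$, and tends to zero in both
directions. By Lemma~\ref{lem:lift} it does so exponentially fast.
Hence $x_n(kt)$ has a real lift $\sigma_0(t)$ which is the sum of $y$
and a summable sequence, so that $\sigma_0\in\FS$. As $x_n$ is odd,
the real odd sequence $\sigma(t)=2(\sigma_0(t)-\sigma_0(-t))$ is a
lift of $4x_n(kt)=x_m(kt)$, and it lies in $\FS$.

Now $i\sigma$ is the transform of a real measure $\mu_+-\mu_-$, with
$\mu_\pm\geq0$. If $\nu$ is the sum of $\mu_+$ and the reflection of
$\mu_-$, then $\sigma=\im\widehat\nu$. So the vectors
$u_t(\xi)=e(t\xi)$ of $L^2(\nu)$ satisfy
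$\im\langle u_s,u_t\rangle=\sigma(t-s)$. The Fock representation of
the canonical commutation relations \cite[\S5.2]{BR}, suitably
normalized, attaches to each $u\in L^2(\nu)$ a unitary $W(u)$ with
vacuum expectation $\exp(-\pi\|u\|^2/2)$, in such a way that
$$
W(u)W(u')=e(\im\langle u,u'\rangle)\,W(u')W(u).
$$
Let $\alg'$ be the universal $C^*$-algebra on unitaries
$V_0,\dots,V_{L-1}$ with $V_sV_t=e(\sigma(t-s))V_tV_s$. The
representation $V_t\mapsto W(u_t)$ shows that
$$
\Big\|\sum_{0\leq t<L} V_t\Big\|\geq\delta L,\qquad
\delta=\exp(-\pi\nu(\TT)/2).
$$

On the other hand, by \eqref{commutation} there is a $*$-homomorphism
from $\alg'$ to $C(\TT^L,\alg_\Theta)$ sending $V_t$ to the function
$\xi\mapsto e(\xi_t)T(mA^{kt})$. It pulls back the state
$F\mapsto\int\tau(F(\xi))\,d\xi$ to the canonical trace of the
noncommutative torus $\alg'$, which is faithful. The homomorphism is
therefore injective, hence isometric, and the lemma follows.
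\end{proof}

Recall that $\Gamma\subset\Z^d$ is a {\em Sidon set} if there is $C$
such that every function on $\Gamma$ bounded by one has the form
$v\mapsto\int e(v\cdot\xi)\,d\rho(\xi)$, for a measure $\rho$ on
$\TT^d$ of norm at most $C$. Finite sets are Sidon sets. So are
sequences of nonzero vectors with $|v_{j+1}|\geq3|v_j|$, by the Riesz
product construction \cite[\S5.7]{Rudin}, and so are finite unions of
Sidon sets \cite{Drury}.

The vectors $mA^t$, $t\geq0$, are distinct. By Kronecker's theorem,
the restriction of $A$ to their span has spectral radius $R>1$, and
the Jordan form gives $|mA^t|\asymp t^jR^t$ as $t\to\infty$, for some
$j\geq0$. Splitting $t$ into residue classes to a large modulus, we
see that $\{mA^t:t\geq0\}$ is a Sidon set. For a suitable $\rho$, the
map $F\mapsto\int\gamma_\xi(F)\,d\rho(\xi)$, which has norm at most
$C$, therefore carries $\sum_{0\leq t<kL}\alpha^tT(m)$ to the sum in
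Lemma~\ref{lem:fock}. Hence
$$
\Big\|\sum_{0\leq t<kL}\alpha^tT(m)\Big\|\geq\delta L/C .
$$
Choose a state $\varphi_L$ whose value on this sum has modulus at
least $\delta L/(2C)$. Any weak-$*$ limit point $\varphi$ of the
states $(kL)^{-1}\sum_{0\leq t<kL}\varphi_L\circ\alpha^t$ is invariant
and has $|\varphi(T(m))|\geq\delta/(2Ck)$. Thus $\varphi\neq\tau$,
which completes the proof of Theorem~\ref{thm:criterion}. \qed

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:higher}}

\subsection{Exceptional values are algebraic}
The argument is the classical one from the theory of Pisot numbers
\cite[Chapter VIII]{Cassels}. Let $A$ be as in
Theorem~\ref{thm:higher}(a) and let $\theta$ be exceptional. By
Theorem~\ref{thm:criterion} there are $n,k,y$ satisfying
\eqref{resonance}. Let $p$ be the characteristic polynomial of $A^k$
and put $u(t)=\omega(n,nA^{kt})$. This integer solution is nonzero,
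since otherwise the vectors $nA^{kt}$ would span an isotropic subspace
invariant under $A^k$.

Write $\theta u(t)-y(t)=v(t)+o(1)$ with $v(t)\in\Z$. The integers
$p(S)v(t)$ tend to zero, so for large $t$ the sequence $v$ agrees with
an integer solution, by which we replace it. Expand
$$
u(t)=\sum_\beta P_\beta(t)\beta^t,\qquad
v(t)=\sum_\beta R_\beta(t)\beta^t
$$
over the roots of $p$. By uniqueness, $P_\beta$ and $R_\beta$ have
coefficients in $\Q(\beta)$, and conjugate roots carry conjugate
polynomials. Since $\theta u-v$ is bounded for $t\geq0$,
\begin{equation}\label{compare}
\theta P_\beta=R_\beta\qquad\text{whenever } |\beta|>1 .
\end{equation}
Some $P_\beta$ is nonzero, and by Kronecker's theorem we may replace
$\beta$ by a conjugate of modulus greater than one. Then
$\theta\in\Q(\beta)$. As $\beta$ is a power of an eigenvalue of $A$,
this proves (a).

\subsection{The irreducible case}\label{sec:irred}
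Let $A$ be as in (b), so that (a) applies. Fix an eigenvalue $\beta$
of $A$ with $|\beta|>1$, and let $K=\Q(\beta)$, which equals
$\Q(\beta^k)$ for all $k\geq 1$. Call a complex embedding $\iota$ of
$K$ {\em expanding} if $|\iota(\beta)|>1$. Exactly $g$ of the $2g$
embeddings are expanding. We claim that $\theta$ is exceptional if and
only if there is $\kappa\in K$ with
\begin{equation}\label{kappa}
\iota(\kappa)=\theta\quad\text{for all expanding }\iota .
\end{equation}

If $\theta$ is exceptional, the polynomials in \eqref{compare} are
constants, and we take $\kappa=R_{\beta^k}/P_{\beta^k}$. Conversely,
assume \eqref{kappa}. For $n\neq0$ we have
$\omega(n,nA^t)=\Tr_{K/\Q}(c\beta^t)$ for some $c\in K$. After
replacing $n$ by a multiple, $\kappa c$ is an algebraic integer. In
$$
\theta\,\omega(n,nA^t)-\Tr_{K/\Q}(\kappa c\beta^t)
$$
the terms from expanding embeddings cancel, so $\dz{x_n(t)}\to0$ as
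$t\to+\infty$. The same holds as $t\to-\infty$ since $x_n$ is odd.
This proves the claim.

Every rational $\theta$ satisfies \eqref{kappa}. Suppose that an
irrational $\theta$ does. Each conjugate of $\kappa$ is its image
under exactly $2g/[\Q(\kappa):\Q]$ embeddings. Hence $\kappa$ is
quadratic, and the expanding embeddings are precisely those sending
$\kappa$ to $\theta$. It follows that $p^+$ has coefficients in
$\Q(\theta)$. They are not all rational, by irreducibility, so
$E=\Q(\theta)$ is quadratic.

Finally suppose that $E$, which is a real field, is quadratic. As
$p^+(\beta)=0$ we have $[E(\beta):\Q]\leq2g$, so $E\subset K$ and
$[K:E]=g$. The $g$ embeddings which fix $E$ send $\beta$ to roots of
$p^+$, and thus are the expanding ones. So every $\theta\in E$
satisfies \eqref{kappa} with $\kappa=\theta$. This proves (b).

For $g=1$ the hypotheses of (b) hold for every hyperbolic $A$, and
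$E=\Q(\lambda)$. Together with Theorem~\ref{thm:criterion} this gives
Theorem~\ref{thm:two}. \qed

\section{Proof of Theorem~\ref{thm:eigen}}

The Fourier series of $f$ converges absolutely, so it is enough to
treat a single $T(n)$ with $n\neq0$. Suppose that $M_j/N_j\to\theta$,
and that for each $j$ there are normalized eigenfunctions $\psi,\psi'$
with $|\langle T(n)\psi,\psi'\rangle|\geq\delta>0$. The numbers
$\langle U^{-t}T(n)U^t\psi,\psi'\rangle$ all have the same modulus.
Hence there are unimodular multiples $W_t$ of $T(nA^t)$ with
$\langle W_t\psi,\psi'\rangle\geq\delta$ for all $t$, and every
average of the $W_t$ has norm at least $\delta$. We apply
Lemma~\ref{lem:average} with $L_j=j$ and
$$
x^{(j)}(t)=\frac{M_j}{N_j}\,\omega(n,nA^t)\to\theta\,\omega(n,nA^t).
$$
By Corollary~\ref{cor:resonant}, $(A,\theta\omega)$ is resonant. By
Theorem~\ref{thm:criterion}, $\theta$ is exceptional, contrary to
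assumption. \qed

\section{Discussion}

\subsection{A map with no irrational exceptions}\label{sec:example}
Consider the pair of coupled cat maps
$$
A=\begin{pmatrix}B&-I\\I&0\end{pmatrix}\in Sp(4,\Z),\qquad
B=\begin{pmatrix}3&1\\1&4\end{pmatrix}.
$$
Its eigenvalues are $\beta_1^{\pm1},\beta_2^{\pm1}$, where $\beta_i>1$
and $\beta_i+\beta_i^{-1}=s_i=(7\pm\sqrt5)/2$. The norm of $s_i^2-4$
is $29$, so it is not a square in $\Q(\sqrt5)$, and the characteristic
polynomial is irreducible. The eigenvalues are distinct and positive,
so the same is true for all powers of $A$. The field $E$ contains
$$
\beta_1-\beta_1^{-1}+\beta_2-\beta_2^{-1}=\sqrt{19+2\sqrt{29}} ,
$$
which has degree four because $19^2-4\cdot29=245$ is not a square. By
Theorems~\ref{thm:higher}(b) and~\ref{thm:criterion}, \eqref{mixing}
holds for this Anosov map at every irrational $\theta$.

\subsection{Comparison with typical parameters}
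Let $A\in SL(2,\Z)$ have eigenvalue $\lambda$, $|\lambda|>1$. Then
$x_n(t)=\theta Q(n)u_t$, where
$$
Q(n)=\omega(n,nA),\qquad
u_t=\frac{\lambda^t-\lambda^{-t}}{\lambda-\lambda^{-1}} .
$$
For almost every $\theta$ the sequence $\theta u_t$ is uniformly
distributed modulo one, so observables at distant times are usually
far from commuting. Unique ergodicity requires much less. Take
$$
\theta=(\lambda-\lambda^{-1})\sum_{j\geq1}\lambda^{-j!} .
$$
Since $\lambda^s+\lambda^{-s}\in\Z$, the quantity $\dz{\theta u_t}$ is
exponentially small in the distance from $t>0$ to the nearest
factorial. Thus any two observables commute asymptotically along a set
of times of density one. However
$\theta u_{j!-1}\to\lambda^{-1} \bmod 1$, so no nonzero integer
multiple of $\theta u_t$ tends to zero modulo one. By
Section~\ref{sec:irred}, $\theta\notin\Q(\lambda)$, and so the system
is uniquely ergodic.

\subsection{Planck's constant $1/N$}
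The value $\theta=0$ is always exceptional, so
Theorem~\ref{thm:eigen} says nothing about a fixed observable in the
semiclassical limit $1/N\to0$. Its proof does apply to high
frequencies. Let $g=1$ and $M=1$, and let $N_j$ and $n_j\in\Z^2$ be
any sequences with
$$
Q(n_j)/N_j\to\theta \bmod 1,\qquad\theta\notin\Q(\lambda).
$$
The sequences $Q(n_j)u_t/N_j$ converge modulo one to $\theta u_t$. For
any fixed $n\neq0$, this is $x_n$ at the non-exceptional parameter
$\theta/Q(n)$. Hence $\langle T(n_j)\psi,\psi'\rangle\to0$ uniformly
over normalized eigenfunctions, whatever the order of $A$ modulo
$N_j$. Our arguments use compactness, and give no rate of convergence
here or in \eqref{mixing}.

\end{document}
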